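# Sharp forms of the Dubreil–Martin–Migliore inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Migliore bounded the number of generators of a homogeneous ideal by its initial degree and the lengths of certain Koszul homology modules of its local cohomology. We reduce every cohomological term of their bound, in every codimension. The new correction term can be negative, and it is exact for Cohen–Macaulay rings. We also settle their problem of replacing lengths by numbers of generators. This is possible after adding an explicit socle term. Without such a term, no function of those numbers of generators gives a bound, already for surfaces in $\mathbb P^4$. The examples come from a formula for the optimal correction term in each stable syzygy class.

## 1. Introduction

Let $k$ be an infinite field and $S=k[x_0,\dots,x_n]$, $n\ge2$, with irrelevant ideal $\mathfrak m$. Let $I$ be a proper homogeneous ideal of height at least two and initial degree $\alpha(I)$. We write $\nu$ for the minimal number of generators. Modules and maps are graded, and twists are omitted when they play no role.

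Choose general linear forms $\ell_1,\dots,\ell_{n-1},\ell$. Put $J=(\ell_1,\dots,\ell_{n-1})$ and $R=S/J$, a polynomial ring in two variables. Writing $H_p(J;-)$ for Koszul homology, set
$$M^i=H^i_{\mathfrak m}(S/I),\qquad W_i=H_{i+1}(J;M^i),\qquad U_i=H_i(J;M^i).$$
Each $H_p(J;M^i)$ has finite length over $R$: by local duality it is dual to a finitely generated module killed by the $\mathfrak m$-primary ideal $I+J$. Also $W_i=0$ for $i>n-2$. If $I$ is the saturated ideal of a subscheme $V$, then $M^0=0$ and $M^i=H^i_*(\mathcal I_V)$ for $1\le i\le n-1$.

### Known results

Dubreil's inequality $\nu(I)\le\alpha(I)+1$ holds for perfect ideals of height two. For locally Cohen–Macaulay equidimensional subschemes, Martin and Migliore [MM, Theorem 2.5] proved
$$\nu(I)\le\alpha(I)+1+\sum_i\dim_kW_i. \tag{1}$$
Schenzel [Sch, 4.3 and 4.1] extended (1) to all $I$ as above, deducing it from
$$\nu(I)\le\alpha(I)+1+\nu\bigl(H_1(J;S/I)\bigr). \tag{2}$$

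Martin and Migliore raised the problem of replacing $\dim_kW_i$ by $\nu(W_i)$ in (1) [MM, Remark 2.7]. This is known in $\mathbb P^3$ [Mi]. It also follows from (2) when only one of $M^0,\dots,M^{n-2}$ is nonzero.

For curves in $\mathbb P^3$ more is known. Maggioni and Ragusa [MR] described the Betti numbers obtainable by basic double links and derived a Dubreil-type bound relative to the starting curve. Strano [St, Theorem 3] obtained such a bound for every curve, relative to a minimal curve of its biliaison class. Hartshorne [H] extended Strano's underlying descent theorem to unmixed subschemes of codimension two.

### New results

For an $R$-module $W$ of finite length put
$$\lambda(W)=\dim_kW/\ell W=\dim_k(0:_W\ell),\qquad \sigma(W)=\dim_k(0:_W\mathfrak m).$$
Both $\nu(W)$ and $\sigma(W)$ are at most $\lambda(W)$. For general $\ell$ we have $\lambda(W)<\dim_kW$ unless $\mathfrak mW=0$.

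**Theorem 1.** *Let $I$ be any proper homogeneous ideal of height at least two.*

*(a) Let $t=\operatorname{depth}S/I$ and $\varepsilon_t=\nu\bigl(H_{t+1}(J,\ell;M^t)\bigr)-\lambda(U_t)$. Then*
$$\nu(I)\le\alpha(I)+1+\varepsilon_t+\sum_{i>t}\lambda(W_i),$$
*with equality if $S/I$ is Cohen–Macaulay. Moreover*
$$\varepsilon_t\le\nu(W_t)-\bigl(\lambda(U_t)-\sigma(U_t)\bigr)\le\nu(W_t).$$

*(b) For every $s$ with $0\le s\le n-2$,*
$$\nu(I)\le\alpha(I)+1+\sum_{i\le s}\nu(W_i)+\sum_{i<s}\sigma(U_i)+\sum_{i>s}\lambda(W_i).$$
*In particular,*
$$\nu(I)\le\alpha(I)+1+\sum_{i=0}^{n-2}\nu(W_i)+\sum_{i=0}^{n-3}\sigma(U_i). \tag{3}$$

Part (a) improves (1) term by term. The improvement is strict as soon as some $W_i$ is not killed by $\mathfrak m$. Example 8 shows that (a) is attained at every depth $1\le t\le n-2$ with arbitrarily negative correction term. So it can also beat (2) by any amount.

Inequality (3) is the bound Martin and Migliore asked for, with an added socle term. The next theorem shows that this term cannot be dropped.

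**Theorem 2.** *Let $n\ge4$ and $u,w\ge1$. There is a locally Cohen–Macaulay subscheme of $\mathbb P^n$ of pure codimension two whose saturated ideal $I$ has $M^i=0$ for $i<n-3$,*
$$W_{n-3}\cong(R/\mathfrak m^uR)^{n-1},\qquad U_{n-3}\cong(R/\mathfrak m^uR)^{\binom{n-1}2},\qquad W_{n-2}\cong(R/\mathfrak m^{u+1}R)^w,$$
*and*
$$\nu(I)-\alpha(I)-1=n-1+w+u\cdot\min\left\{w,\tbinom{n-1}2\right\}.$$

For $w=1$ we get $\sum\nu(W_i)=n$, while $\nu(I)-\alpha(I)-1=n+u$ is unbounded. Hence **no function of $n$ and the numbers $\nu(W_i)$ bounds $\nu(I)-\alpha(I)$.**

These examples attain Theorem 1(a) when $w\le\binom{n-1}2$, and they attain (3) when $w\ge\binom{n-1}2$. The correction term in (1) is quadratic in $u$ for them.

Corollary 4.2 in the arXiv version of [Sch] states a bound with the single correction term $\nu(W_t)$. The isomorphism invoked in its proof, [Sch, 3.7(a)], applies when $t=n-2$. Theorem 2 shows that the statement fails for $t=n-3$.

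Theorem 3, stated in Section 3, determines the best possible correction term among all ideals with a given first syzygy module, up to twist and free summands. It also determines their Betti tables. For space curves it should be regarded as a reformulation of [MDP, MR, St], and for unmixed ideals of height two it is close to [H]. It adds a direct proof for arbitrary ideals and an exact formula, which we need for Theorem 2.

## 2. Proof of Theorem 1

**Lemma 4.** *Consider $R$-modules of finite length.*

*(i) If $W'\to W\to W''$ is exact, then $\lambda(W)\le\lambda(W')+\lambda(W'')$.*

*(ii) If $Z$ is the kernel of a map $W\to U$, then $\nu(Z)\le\lambda(W)$ and $\nu(Z)\le\nu(W)+\sigma(U)$.*

*Proof.* The two descriptions of $\lambda$ show that it does not increase on passing to quotients or submodules. It is subadditive on short exact sequences. This gives (i), and also $\nu(Z)\le\lambda(Z)\le\lambda(W)$, an estimate familiar from Watanabe's work [W].

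Let $P\to W$ be a minimal free cover and $Y=\ker(P\to U)$. Then $Y$ maps onto $Z$, has rank $\nu(W)$, and has projective dimension at most one. Since $P/Y$ embeds in $U$,
$$\nu(Y)-\nu(W)=\dim_k\operatorname{Tor}_1^R(Y,k)=\dim_k\operatorname{Tor}_2^R(P/Y,k)=\sigma(P/Y)\le\sigma(U).\qquad\square$$

We now extend the number $\nu(I)-\alpha(I)-1$ to an invariant of complexes. Let $K$ and $\bar K$ be the Koszul complexes on $J$ and $(J,\ell)$, placed in nonpositive cohomological degrees. Write $R/\ell R=k[y]$. For a bounded complex $D$ of $S$-modules put
$$h_p(D)=H^{-p}(K\otimes D),\qquad \bar h_p(D)=H^{-p}(\bar K\otimes D).$$
These are modules over $R$ and $k[y]$ respectively. We only use complexes for which all $h_p(D)$ have finite length. The exact sequences
$$0\to h_p/\ell h_p\to\bar h_p\to(0:_{h_{p-1}}\ell)\to0 \tag{4}$$
give $\dim_k\bar h_p=\lambda(h_p)+\lambda(h_{p-1})$. Therefore
$$\lambda(h_p)=\sum_{j>p}(-1)^{j-p-1}\dim_k\bar h_j. \tag{5}$$
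Define
$$\varepsilon(D)=\nu(\bar h_1(D))-\lambda(h_0(D))=\lambda(h_1(D))-\dim_k y\bar h_1(D). \tag{6}$$
The two expressions agree because $\nu(\bar h_1)=\dim_k\bar h_1-\dim_ky\bar h_1$.

For a graded $k[y]$-module of finite length, the number of generators equals the socle dimension. So (4) with $p=1$ gives
$$\varepsilon(D)\le\nu(h_1(D))+\sigma(h_0(D))-\lambda(h_0(D))\le\nu(h_1(D)). \tag{7}$$

**Lemma 5.** *For an exact triangle $D'\to D\to D''\to$ we have $\varepsilon(D)\le\varepsilon(D')+\lambda(h_1(D''))$.*

*Proof.* Let $A=\ker(\bar h_1(D')\to\bar h_1(D))$. The exact sequence
$$\cdots\to\bar h_2(D')\to\bar h_2(D)\to\bar h_2(D'')\to A\to0$$
and (5) give
$$\lambda(h_1(D))=\lambda(h_1(D'))+\lambda(h_1(D''))-\dim_kA.$$
The module $y\bar h_1(D)$ contains the image of $y\bar h_1(D')$, so
$$\dim_ky\bar h_1(D)\ge\dim_ky\bar h_1(D')-\dim_kA.$$
Subtract and use (6). $\square$

Let $C$ be the Čech complex of $S/I$ on $x_0,\dots,x_n$, with cohomology modules $M^i$. The complex $K\otimes S/I$ becomes exact after inverting any variable. Hence $h_p(C)=H_p(J;S/I)$, and likewise $\bar h_p(C)=\operatorname{Tor}^S_p(S/I,k[y])$.

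Since the linear forms are general, $Ik[y]=(y^{\alpha(I)})$. Thus $\lambda(h_0(C))=\alpha(I)$, and there is an exact sequence
$$0\to\bar h_1(C)\to I\otimes_S k[y]\to(y^{\alpha(I)})\to0.$$
It splits, so $\nu(I)=\nu(\bar h_1(C))+1$. Consequently
$$\varepsilon(C)=\nu(I)-\alpha(I)-1. \tag{8}$$
Note that (7) and (8) recover (2).

We filter $C$ by its cohomology, as in the spectral sequence of [Sch, 3.5]. Let $C_j=\tau_{\ge j}C$ be the canonical truncation. The triangles
$$M^j[-j]\to C_j\to C_{j+1}\to \tag{9}$$
show that all $h_p(C_j)$ have finite length. With $T_j=h_1(C_j)$, they give exact sequences
$$W_j\to T_j\to T_{j+1}\to U_j. \tag{10}$$
For $j\ge n-1$ the complex $K\otimes C_j$ lies in nonnegative degrees, so $T_j=0$. Lemma 4(i) now gives
$$\lambda(T_j)\le\sum_{i\ge j}\lambda(W_i). \tag{11}$$

*Proof of (a).* The complex $C$ is quasi-isomorphic to $C_t$, and $\varepsilon(M^t[-t])=\varepsilon_t$. Apply Lemma 5 to (9) with $j=t$, and use (8) and (11). This proves the bound. If $S/I$ is Cohen–Macaulay, then $C\simeq M^t[-t]$, so equality holds. The estimate for $\varepsilon_t$ is (7).

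*Proof of (b).* By (10) and Lemma 4(ii),
$$\nu(T_s)\le\nu(W_s)+\lambda(T_{s+1}),\qquad \nu(T_j)\le\nu(W_j)+\nu(T_{j+1})+\sigma(U_j).$$
Use the second inequality for $j=0,\dots,s-1$, then the first, then (11). Finally, $\nu(I)-\alpha(I)-1\le\nu(T_0)$ by (7) and (8). $\square$

## 3. The optimal correction term in a syzygy class

Write the first syzygy module in a minimal resolution of $I$ as $E\oplus F$, where $F$ is free and $E$ has no nonzero free summand. The module $E$ is reflexive and unique up to isomorphism. The *class of $E$* consists of all ideals of height at least two that give the same $E$ up to twist. Among unmixed ideals of height two, these are the even liaison classes (see [H]; we do not use this).

For $I$ in the class of $E$, local duality gives, up to twist,
$$\operatorname{Ext}^j(E,S)\cong\operatorname{Ext}^{j+2}(S/I,S)\cong(M^{n-1-j})^\vee\qquad(j\ge1). \tag{12}$$
The case $E=0$ is Dubreil's. From now on, $E$ is any finitely generated graded reflexive module of rank $r>0$ without free summands.

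We use the following notation.

- $\deg$ is the additive function on finitely generated graded modules with $\deg S(-a)=a$. Thus $\deg I(h)=-h$ when $I$ has height at least two.
- $Y_{\le e}$ is the submodule of $Y$ generated by its elements of degree at most $e$. For $P$ free, $P^\#(e)=\operatorname{rank}P_{\le e}$.
- $\Pi$ is the set of primes of $S$ of height at most one. For $\mathfrak p\in\Pi$ with residue field $k(\mathfrak p)$, put $Y(\mathfrak p)=Y\otimes k(\mathfrak p)$.

For $\mathfrak p\in\Pi$ let
$$q_{\mathfrak p}(e)=\dim_{k(\mathfrak p)}\bigl(E^*/(E^*)_{\le-e-1}\bigr)(\mathfrak p).$$
This function is nondecreasing in $e$. It equals $0$ for $e\ll0$ and $r$ for $e\gg0$, uniformly in $\mathfrak p$. Define $d_0\le d_1\le\dots\le d_r$ by
$$d_0=\min\{e:q_{\mathfrak p}(e)>0\text{ for some }\mathfrak p\in\Pi\},$$
$$d_i=\min\{e:q_{\mathfrak p}(e)\ge i+\operatorname{ht}\mathfrak p\text{ for some }\mathfrak p\in\Pi\}\qquad(1\le i\le r).$$
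The use of ranks in codimensions zero and one comes from Martin-Deschamps and Perrin's construction of minimal curves [MDP]. Put
$$\delta(E)=r-\deg E+d_1+\dots+d_r.$$
This number does not change when $E$ is twisted.

**Theorem 3.** *Let $m\ge0$, $F=\bigoplus_{j=1}^mS(-b_j)$ and $G=\bigoplus_{i=0}^{r+m}S(-a_i)$, with $a_0\le\dots\le a_{r+m}$. Let $c_1\le\dots\le c_{r+m}$ be the increasing rearrangement of $d_1,\dots,d_r,b_1-1,\dots,b_m-1$.*

*(a) There exist an ideal $I$ of height at least two, an integer $h$, and an exact sequence*
$$0\to E\oplus F\to G\to I(h)\to0$$
*with $G\to I(h)$ a minimal cover, if and only if $a_0\le d_0$ and $a_i\le c_i$ for all $i\ge1$.*

*(b) In that case*
$$\nu(I)=\alpha(I)+1+\delta(E)-\sum_{i\ge1}(c_i-a_i).$$

*(c) Every $I$ in the class of $E$ satisfies $\nu(I)\le\alpha(I)+1+\delta(E)$. The initial degrees occurring in the class are exactly the integers $\ge r-\delta(E)$, and equality is attained for each of them.*

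We need two standard lemmas. The second is a variant of [H, Proposition 2.6].

**Lemma 6.** *Let $P$ be free and $Y$ torsion-free, both finitely generated. A map $P\to Y$ is injective with torsion-free cokernel if and only if $P(\mathfrak p)\to Y(\mathfrak p)$ is injective for all $\mathfrak p\in\Pi$.*

*Proof.* A torsion-free cokernel is free at each $\mathfrak p\in\Pi$, which gives one direction. Conversely, the condition makes the map injective, with cokernel free at each $\mathfrak p\in\Pi$. At primes of height at least two the cokernel has positive depth, by the depth lemma. So it has no nonzero associated prime. $\square$

**Lemma 7.** *Let $Y$ be finitely generated and torsion-free. Let $B\to Y$ be a $k$-linear map from a finite-dimensional vector space, and let $B'\subsetneq B$ be a subspace. Suppose that $B$ spans a subspace of dimension at least $2-\operatorname{ht}\mathfrak p$ in $Y(\mathfrak p)$ for every $\mathfrak p\in\Pi$. Then some element of $B\setminus B'$ is nonzero in $Y(\mathfrak p)$ for every $\mathfrak p\in\Pi$.*

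*Proof.* Elements of $Y$ that are independent over $S$ remain independent at all but finitely many primes of height one. Choose $w_1\in B\setminus B'$ with nonzero image in $Y$. Choose $w_2\in B$ independent of $w_1$ over $S$, and nonzero at the finitely many $\mathfrak p\in\Pi$ where $w_1$ vanishes. Each choice avoids finitely many proper subspaces of $B$.

At each of the finitely many $\mathfrak p\in\Pi$ where $w_1,w_2$ are dependent, $w_1+\kappa w_2$ vanishes for at most one $\kappa\in k$. It lies in $B'$ for at most one $\kappa$. Any other $\kappa$ works. $\square$

*Proof of Theorem 3.* Choose any finite graded free cover $L^*\to E^*$. Dualizing gives an embedding $E\subset L$ such that every map from $E$ to a free module extends to $L$. Dualizing a presentation of $E^*$ shows that $N=L/E$ is torsion-free. Since $E$ has no free summand, $E\subset\mathfrak mL$, so $L\to N$ is a minimal cover.

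The submodule $(E^*)_{\le-e-1}$ is the image of $(L/L_{\le e})^*$. For $\mathfrak p\in\Pi$ the sequence $0\to E\to L\to N\to0$ splits at $\mathfrak p$. Dualizing its fibre gives
$$q_{\mathfrak p}(e)=\dim\bigl(E(\mathfrak p)\cap L_{\le e}(\mathfrak p)\bigr)=\dim\ker\bigl(L_{\le e}(\mathfrak p)\to N(\mathfrak p)\bigr). \tag{13}$$

*Reformulation of the inequalities.* The number of $c_i$ that are at most $e$ equals
$$F^\#(e+1)+\max_{\mathfrak p\in\Pi}\bigl(q_{\mathfrak p}(e)-\operatorname{ht}\mathfrak p\bigr).$$
Hence the inequalities in (a) are equivalent to the following two conditions, for all $\mathfrak p\in\Pi$:

1. If $e<a_0$, then $F^\#(e+1)=q_{\mathfrak p}(e)=0$.
2. If $e\ge a_0$, then $F^\#(e+1)+q_{\mathfrak p}(e)+1-\operatorname{ht}\mathfrak p\le G^\#(e)$.

Put $Y=N\oplus G$. By (13), the span of $Y_{\le e}$ in $Y(\mathfrak p)$ has dimension $\rho_{\mathfrak p}(e)=L^\#(e)-q_{\mathfrak p}(e)+G^\#(e)$. So the two conditions say exactly that, for all $e$ and all $\mathfrak p\in\Pi$,
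$$\rho_{\mathfrak p}(e)\ge L^\#(e)+F^\#(e+1),\quad\text{strictly if }\mathfrak p=0\text{ and }e\ge a_0. \tag{14}$$

*Necessity.* Given the sequence in (a), extend $E\to G$ to $\phi:L\to G$. The map $(l,f)\mapsto(\bar l,\phi(l)+f)$ yields an exact sequence
$$0\to L\oplus F\to Y\to I(h)\to0.$$
Minimality gives $F\subset\mathfrak mG$, so $L_{\le e}\oplus F_{\le e+1}$ maps into $Y_{\le e}$. Lemma 6 gives the weak inequality in (14). For $e\ge a_0$ the image of $Y_{\le e}$ in $I(h)$ is nonzero, which gives strictness at $\mathfrak p=0$.

*Sufficiency.* Assume (14). Give a homogeneous basis element of $L$ the *level* equal to its degree, and a basis element of $F$ the level equal to its degree minus one. List all these basis elements as $g_1,g_2,\dots$ by nondecreasing level. We define $\psi:L\oplus F\to Y$ one element at a time, keeping the images independent at every $\mathfrak p\in\Pi$.

The elements of level less than $a_0$ belong to $L$. Send them to their classes in $N$. These are independent at every $\mathfrak p\in\Pi$, because $q_{\mathfrak p}(a_0-1)=0$.

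Now let $g_j$ have level $e\ge a_0$.

- If $g_j\in F$, let $B=S_1Y_e$ and $B'=0$.
- If $g_j\in L$, let $B=Y_e$. Let $B'$ consist of the elements whose class in $N/\mathfrak mN$ lies in the span of the classes of the $\psi(g_i)$ with $i<j$ and $g_i\in L$. This subspace is proper because $L\to N$ is a minimal cover.

No $\mathfrak p\in\Pi$ contains $S_1$, so in both cases $B$ and $Y_{\le e}$ have the same span in $Y(\mathfrak p)$. The quotient $Y'=Y/(\psi(g_1),\dots,\psi(g_{j-1}))$ is torsion-free by Lemma 6. Since $j\le L^\#(e)+F^\#(e+1)$, (14) shows that the span of $B$ in $Y'(\mathfrak p)$ has dimension at least
$$\rho_{\mathfrak p}(e)-(j-1)\ge2-\operatorname{ht}\mathfrak p.$$
Lemma 7 supplies $\psi(g_j)$.

The resulting map $\psi$ is injective, and its cokernel is torsion-free of rank one. As $S$ is factorial, the cokernel is $I(h)$ for an ideal $I$ contained in no prime of height one.

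By construction, the component $L\to N$ of $\psi$ is a minimal cover, so its kernel is isomorphic to $E$. Hence $G\to I(h)$ is onto, with kernel isomorphic to $\ker(L\oplus F\to N)\cong E\oplus F$. This kernel is not free, so $I\ne S$. Finally, $\psi\otimes k$ is injective on $L\otimes k$ and zero on $F\otimes k$. Therefore $\nu(I)=\operatorname{rank}G$, and (a) is proved.

*Parts (b) and (c).* We have $\alpha(I)=a_0+h$ and $-h=\deg G-\deg F-\deg E$. Hence
$$\alpha(I)=\deg E+\sum_jb_j-\sum_{i\ge1}a_i=r+m-\delta(E)+\sum_{i\ge1}(c_i-a_i).$$
Since $\nu(I)=r+m+1$, this proves (b) and both inequalities in (c). For any $m\ge0$, take all $b_j=d_r+1$, $a_0=d_0$, and $a_i=c_i$ for $i\ge1$. By (a), this gives an ideal with $\alpha(I)=r-\delta(E)+m$ that attains equality. $\square$

**Comparison.** By (c), $\delta(E)$ is at most any valid correction term that is constant on the class. By (12), this includes the terms in (1) and in Theorem 1; note that $t\le n-2$ because $E\neq0$. It also includes the term in (2). Indeed, tensoring the sequence in (a) with $R$ gives
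$$H_1(J;S/I)\cong H^0_{\mathfrak m}(I\otimes R)\cong H^1_{\mathfrak m}(E\otimes R),$$
since $\operatorname{Tor}_1^S(I,R)$ has finite length and $R$ has depth two.

## 4. Sharpness and the proof of Theorem 2

**Example 8.** Let $1\le t\le n-2$, $v\geq1$ and $B=S/(x_0^v,\dots,x_n^v)$, with Koszul resolution $P_\bullet$. Let $E=\operatorname{im}(P_{t+2}\to P_{t+1})$. The map $P_{t+1}^*\to E^*$ is onto, so $E$ has no free summand and all $d_i$ equal $(t+1)v$. The resolution of $E$ gives $r=\binom n{t+1}$ and $\deg E=v(n+1)\binom{n-1}t$. Hence
$$\delta(E)=\binom n{t+1}-v\binom{n-1}t.$$

By (12), ideals in this class have $M^t\cong B$, and $M^i=0$ for all other $i\le n-2$. Moreover
$$H_p(J,\ell;B)=H_p(P_\bullet\otimes k[y])\cong\bigl(k[y]/(y^v)\bigr)^{\binom np}.$$
By (5), $\lambda(U_t)=v\binom{n-1}t$, so $\varepsilon_t=\delta(E)$. Theorem 3(c) now shows that Theorem 1(a) is attained in this class. Its correction term tends to $-\infty$ as $v$ grows, whereas those in (1) and (2) are nonnegative.

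*Proof of Theorem 2.* Put $\beta=\min\{w,\binom{n-1}2\}$ and $\Delta=n-1+w+u\beta$. We construct a module $E$ with the required cohomology and show that $\delta(E)=\Delta$.

**Step 1: a complex with two homology modules.** Let $v=u+1$, $\mathfrak a=(x_0,x_1)$, and $B_j=S/(\mathfrak a^j,x_2^v,\dots,x_n^v)$. Let
$$\mathbf G_j:\quad 0\to S(-j-1)^j\to S(-j)^{j+1}\to S$$
be the Hilbert–Burch resolution of $S/\mathfrak a^j$. We include $j=0$, where it is the trivial complex $S\xrightarrow{1}S$. Lift the natural surjection to a map $\theta:\mathbf G_{u+1}\to\mathbf G_u$. It is the identity in homological degree $0$ and has linear entries in degrees $1$ and $2$.

Let $\mathbf K$ be the Koszul complex on $x_2^v,\dots,x_n^v$. Thus $\mathbf K_p=S(-pv)\otimes_k\Lambda^p$, where $\Lambda^p=\bigwedge^pk^{n-1}$. Choose $w$ alternating two-forms on $k^{n-1}$ spanning a space of dimension $\beta$. Contraction with them defines linear maps
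$$\omega_p:(\Lambda^p)^w\to\Lambda^{p-2},$$
and $\omega_{n-1}$ has rank $\beta$. These maps commute with the Koszul differential, which is contraction with a one-form.

The complexes
$$\mathbf P'=\mathbf G_{u+1}\otimes\mathbf K^{\oplus w},\qquad \mathbf P=\mathbf G_u\otimes\mathbf K(-2v)$$
are minimal resolutions of $B_{u+1}^w$ and $B_u(-2v)$. The map $\gamma=\theta\otimes\omega:\mathbf P'_i\to\mathbf P_{i-2}$ preserves internal degrees and commutes with the differentials. Define a complex $\mathbf F$ by
$$\mathbf F_i=\mathbf P'_i\oplus\mathbf P_{i-1},\qquad \partial(p',p)=(dp',\gamma p'-dp).$$
Its homology has finite length and lies in degrees $0$ and $1$. The dual complex has cohomology only in degrees $n+1$ and $n+2$. There it is $\operatorname{Ext}^{n+1}(B_{u+1}^w,S)$ and $\operatorname{Ext}^{n+1}(B_u(-2v),S)$ respectively.

Put
$$E=\operatorname{im}(\mathbf F_n\to\mathbf F_{n-1})=\ker(\mathbf F_{n-1}\to\mathbf F_{n-2}).$$
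This module is reflexive and is resolved by $\mathbf F_{\ge n}$. Since $H^n(\mathbf F^*)=0$, the map $\mathbf F_{n-1}^*\to E^*$ is onto.

Because $\Lambda^n=0$, the module $\mathbf P'_n$ involves only the terms of $\mathbf G_{u+1}$ in degrees $1$ and $2$. Hence $E\subset\mathfrak m\mathbf F_{n-1}$. Every functional on $E$ extends to $\mathbf F_{n-1}$, so $E$ has no free summand.

**Step 2: the cohomology of the class.** We have $\operatorname{Ext}^j(E,S)=H^{n+j}(\mathbf F^*)$ for $j\ge1$. In particular $E\neq0$. By (12), every $I$ in the class of $E$ has
$$M^{n-2}\cong B_{u+1}^w,\qquad M^{n-3}\cong B_u,\qquad M^i=0\quad(i<n-3).$$
Since $n\ge4$, the ideal $I$ is saturated. The modules $\operatorname{Ext}^j(S/I,S)$ have finite length for $j\ge3$, so $S/I$ has projective dimension at most two away from $\mathfrak m$. Thus $I$ defines a locally Cohen–Macaulay scheme of pure codimension two.

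For general $J$, the complex $\mathbf G_j\otimes R$ resolves $R/\mathfrak m^jR$. If $j\le v$, the forms $x_i^v$ kill this module. Therefore
$$H_p(J;B_j)=H_p(R\otimes\mathbf G_j\otimes\mathbf K)\cong(R/\mathfrak m^jR)^{\binom{n-1}p}.$$
This gives the stated modules $W_{n-3}$, $U_{n-3}$ and $W_{n-2}$.

The module $R/\mathfrak m^jR$ has $\nu=1$ and $\lambda=\sigma=j$. So Theorem 1(b), with $s=n-3$ and $s=n-2$, gives the correction terms
$$n-1+w(u+1)\qquad\text{and}\qquad n-1+w+u\tbinom{n-1}2.$$
Their minimum is $\Delta$. By Theorem 3(c), $\delta(E)\le\Delta$.

**Step 3: a simpler differential.** Give $\mathbf G_{u+1}\otimes(\Lambda^p)^w$ weight $p$, and give $\mathbf G_u\otimes\Lambda^p$ weight $p+2$. Then $\partial=\partial_0+\partial_1$, where $\partial_0$ preserves weight and the Koszul part $\partial_1$ lowers it by one.

Choose bases that put each $\omega_p$ in diagonal form with entries $0$ and $1$. Then $(\mathbf F,\partial_0)$ is a direct sum of shifts and twists of $\mathbf G_u$, $\mathbf G_{u+1}$ and the cone of $\theta$. Say that a copy of $\mathbf G_j$ *starts in degree $p$* if its rightmost term lies in homological degree $p$.

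A cone of weight $p$ has a single homology module, in degree $p$. Up to twist it is $\mathfrak a^u/\mathfrak a^{u+1}\cong(S/\mathfrak a)(-u)^{u+1}$. Splitting off the identity component of $\theta$ leaves a minimal complex. Thus this cone is the sum of one copy of $\mathbf G_0$ starting in degree $p-1$ and $u+1$ copies of $\mathbf G_1$ starting in degree $p$.

So $(\mathbf F,\partial_0)$ is a direct sum of shifted complexes $\mathbf G_j(-z)$. Those starting in degree $n-1$ are:

- $\beta(u+1)$ copies of $\mathbf G_1$, from the cones of weight $n-1$;
- $w-\beta$ copies of $\mathbf G_{u+1}$, from $\ker\omega_{n-1}$;
- $n-1$ copies of $\mathbf G_u$, from $\mathbf G_u\otimes\Lambda^{n-2}$.

There are exactly $\Delta$ of them.

**Step 4: the lower bound for $\delta(E)$.** Form a list of integers as follows. For each summand $\mathbf G_j(-z)$ starting in degree $n-1$, record $z$ once. For each one starting in degree $n-2$, record $z+j$ exactly $j$ times.

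The rank and degree of $E$ are alternating sums over $\mathbf F_{\ge n}$, so they can be computed summand by summand.

- A summand starting in degree $n-1$ contributes rank $1$ and degree $(j+1)(z+j)-j(z+j+1)=z$.
- A summand starting in degree $n-2$ contributes rank $j$ and degree $j(z+j+1)$.
- All other summands contribute zero.

Hence the list has $r$ entries $z_1\le\dots\le z_r$, and
$$\deg E=\sum_{i=1}^rz_i+(r-\Delta). \tag{15}$$

Now take $L=\mathbf F_{n-1}$ in (13), and let $\mathfrak p\in\Pi$. Since $\mathbf F$ is split exact at $\mathfrak p$, the number $q_{\mathfrak p}(e)$ is the dimension of the kernel of $\partial$ on $L_{\le e}(\mathfrak p)$. This map is block triangular with respect to weight, with diagonal part $\partial_0$. Its kernel therefore has dimension at most that of the kernel of $\partial_0$.

Each $\mathbf G_j$ is split exact at $\mathfrak p$, because $\mathfrak a$ has height two. So the kernel of $\partial_0$ on $L_{\le e}(\mathfrak p)$ has dimension $\#\{i:z_i\le e\}$. We obtain
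$$q_{\mathfrak p}(e)\le\#\{i:z_i\le e\}\qquad\text{for all }e\text{ and all }\mathfrak p\in\Pi.$$
It follows that $d_i\ge z_i$ for $1\le i\le r$. By (15),
$$\delta(E)=r-\deg E+\sum_{i=1}^r d_i\ge\Delta.$$

Thus $\delta(E)=\Delta$. Theorem 3(c) provides an ideal $I$ in the class of $E$ with $\nu(I)-\alpha(I)-1=\Delta$. By Step 2 it has all the other stated properties. $\square$

## References

Statement numbers refer to the arXiv versions.

[H] R. Hartshorne, *On Rao's theorems and the Lazarsfeld–Rao property*, Ann. Fac. Sci. Toulouse Math. (6) 12 (2003), 375–393; arXiv:math/0302078.

[MR] R. Maggioni and A. Ragusa, *Betti numbers of space curves bounded by Hilbert functions*, Le Matematiche 52 (1997), 215–230.

[MM] H. M. Martin and J. C. Migliore, *Submodules of the deficiency modules and an extension of Dubreil's theorem*, J. London Math. Soc. (2) 56 (1997), 463–476; arXiv:alg-geom/9410027.

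[MDP] M. Martin-Deschamps and D. Perrin, *Sur la classification des courbes gauches*, Astérisque 184–185 (1990).

[Mi] J. C. Migliore, *Submodules of the deficiency module*, J. London Math. Soc. (2) 48 (1993).

[Sch] P. Schenzel, *Applications of Koszul homology to numbers of generators and syzygies*, J. Pure Appl. Algebra 114 (1997); arXiv:alg-geom/9512008.

[St] R. Strano, *Biliaison classes of curves in $\mathbb P^3$*, Proc. Amer. Math. Soc. 132 (2004); arXiv:math/0203121.

[W] J. Watanabe, *The Dilworth number of Artinian rings and finite posets with rank function*, in Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. 11 (1987).
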